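\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathfrak P}
\newcommand{\p}{\mathfrak p}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rt}{\mathrm{R}_t}
\newcommand{\cl}{\mathrm{Cl}}
\newcommand{\oo}{\mathcal O}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the Caputo--Cobbe theorem on Steinitz classes of tame Galois extensions of degree dividing $\ell^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

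\begin{document}
\maketitle

\noindent\textsc{Abstract -} {\small Caputo and Cobbe proved that the Steinitz classes of the tame $G$-Galois extensions of a number field $k$ lie in an explicit subgroup $\W(k,G)$ of the class group, and that they fill this subgroup when $G$ is an $A'$-group of odd order or has order dividing $\ell^4$, with $\ell$ an odd prime. We give a short proof of these results, including the additional conditions on ramification. All the required extensions come from one operation: multiplying a homomorphism $\gal(\bar k/k)\to G$ by the corestriction of a Kummer cocycle. This replaces the id\`elic constructions, the Shafarevich--Weil Theorem and the auxiliary groups of the original proof.}

\section{Introduction}

The ring of integers of an extension $K/k$ of number fields of degree $n$ is isomorphic, as an $\oo_k$-module, to $\oo_k^{n-1}\oplus\mathfrak a$ for some ideal $\mathfrak a$. The class of $\mathfrak a$ in the class group $\cl(k)$ is the Steinitz class $\st(K/k)$. Given a finite group $G$, we write $\rt(k,G)$ for the set of Steinitz classes of tame Galois extensions of $k$ with group $G$. This set is conjectured to be a subgroup of $\cl(k)$.

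For abelian groups the conjecture follows from McCulloh's work \cite{McC}, and Endo \cite{Endo} had computed $\rt(k,G)$ for those of odd order. Among nonabelian groups of odd order, Cobbe \cite{Cobbe1} treated the $A'$-groups, while Bruche \cite{Bruche} and Cobbe \cite{Cobbe3} treated the groups of order $\ell^3$. Here and below $\ell$ is an odd prime. Caputo and Cobbe \cite{CC} then showed that $\rt(k,G)$ is always contained in an explicit group $\W(k,G)$; a slightly weaker bound is due to McCulloh \cite{McCnotes}. Their main theorem is that every group of order dividing $\ell^4$ is \emph{very good}: equality holds over every $k$, and the extensions can be chosen to satisfy some further conditions on ramification (Definition \ref{verygood}). They proved the same for $A'$-groups of odd order and for groups of order $\ell^n$ and exponent $\ell^{n-1}$. The later theorem of Agboola and McCulloh \cite{AM} on realizable Galois module classes concerns all groups of odd order, but it requires $\#G$ to be prime to the class number and to the number of roots of unity of $k$.

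Our purpose is to reprove these results of \cite{CC} more simply. In that paper, extensions are built from equivariant characters of id\`ele class groups, and the Shafarevich--Weil Theorem identifies their Galois groups as semidirect products. The groups of order $\ell^4$ and exponent $\ell^2$ must then be divided into three types, and the last type is reached as a carefully chosen quotient of a group of order $\ell^6$. We work instead with homomorphisms from $\gal(\bar k/k)$ to $G$ itself, and enlarge their image by multiplying them by cocycles. No Galois group has to be identified, and it does not matter whether any group extension splits.

Section \ref{necessary} contains the definitions and a condensed proof of the inclusion $\rt(k,G)\subseteq\W(k,G)$, along the lines of \cite{CC}. In Section \ref{construction} we carry out the construction (Proposition \ref{twist}). We apply it to $A'$-groups in Section \ref{Aprime} and, independently, to $\ell$-groups in Section \ref{lgroups}, which ends with the main theorem (Theorem \ref{main}). The argument also covers the $\ell$-groups of exponent $\ell^2$, of any order, that have an abelian subgroup of index $\ell$. We do not settle the question, raised in \cite{CC}, whether all groups of odd order are very good.

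Several ingredients have been used before. Choosing Kummer generators by means of primes in ray classes is traditional in the subject (see \cite{Endo}). The field of Lemma \ref{norms} and the computation of its norm group are adapted from \cite[Section 3.1]{Cobbe1}, and the exponents in (\ref{alpha}) are those of \cite[Section 3]{CC}. Multiplication by cocycles is standard for embedding problems with abelian kernel, and Alberts \cite{Alberts} uses it to count number fields. Building a group by adjoining abelian normal subgroups is familiar from the theory of semiabelian groups (see \cite{KS}). None of the results of these papers is assumed: we use only textbook facts, which are recalled where they are needed.

\section{A necessary condition on the classes of ramified primes}\label{necessary}

Let $k$ be a number field and $G$ a finite group. Put $\Gamma=\gal(\bar k/k)$, and $\Gamma_L=\gal(\bar k/L)$ for a finite extension $L/k$. Homomorphisms and cocycles on these groups are continuous, and primes and places are finite. We write $I_v\subseteq\Gamma$ for the inertia group of a place $v$ of $\bar k$, and $\chi:\Gamma\to\widehat\Z^\times$ for the cyclotomic character.

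The Hilbert class field gives a surjection $\art:\Gamma\to\cl(k)$, which kills every $I_v$ and sends a Frobenius element above $\p$ to the class $[\p]$. Its restriction to $\Gamma_L$ is the corresponding surjection $\Gamma_L\to\cl(L)$ followed by the norm \cite[Chapter VI]{Neukirch}. So, for every finite extension $L/k$,
\begin{equation}\label{cft}
N_{L/k}\cl(L)=\art(\Gamma_L).
\end{equation}

For an element $\tau\in G$ of order $o(\tau)$ and a subgroup $H$ of $G$, set
\begin{align*}
\Phi_H(\tau)&=\{a\in(\Z/o(\tau)\Z)^\times:\ \tau^a=\eta\tau\eta^{-1}\text{ for some }\eta\in H\},\\
W_H(\tau)&=\art\bigl(\{\gamma\in\Gamma:\ \chi(\gamma)\bmod o(\tau)\in\Phi_H(\tau)\}\bigr),\\
w(\tau)&=\frac{\#G}{2}\left(1-\frac1{o(\tau)}\right).
\end{align*}
Thus $\Phi_G(\tau)\cong N_G(\tau)/C_G(\tau)$, where $N_G(\tau)$ and $C_G(\tau)$ are the normalizer and the centralizer of $\langle\tau\rangle$. The subgroup of $\Gamma$ in the definition of $W_G(\tau)$ has as fixed field the field $E_{k,G,\tau}$ of \cite{CC}. By (\ref{cft}), $W_G(\tau)$ is therefore the group of norm classes denoted there by $W(k,E_{k,G,\tau})$.

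If $X$ is a subgroup of $\cl(k)$ and $t$ is an integer, $X^t$ is the group of $t$-th powers of elements of $X$. If $t$ is half an odd integer, $X^t=\{z\in\cl(k):z^2\in X^{2t}\}$. The next two definitions are those of \cite{CC}.

\begin{definition}
We put $\W(k,G)=\prod_{\tau\in G}W_G(\tau)^{w(\tau)}$, and we call $W_G(\tau)^{w(\tau)}$ the \emph{factor} of $\tau$.
\end{definition}

\begin{definition}\label{verygood}
The group $G$ is \emph{very good} if, for every number field $k$,
\begin{enumerate}
\item $\rt(k,G)=\W(k,G)$;
\item for every finite set $S$ of primes of $k$, each class of $\rt(k,G)$ is the Steinitz class of a tame $G$-Galois extension which is unramified at $S$ and has no nontrivial unramified subextension.
\end{enumerate}
\end{definition}

In \cite{CC}, $S$ is the set of primes dividing the absolute discriminant of $k(\zeta_s)$, for arbitrary $s$. This is equivalent, since every finite set of primes lies in a set of that form.

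\begin{lemma}\label{monotone}
Let $\tau\in G$.
\begin{enumerate}
\item If $\sigma$ is conjugate to a power of $\tau$, then $W_G(\tau)\subseteq W_G(\sigma)$.
\item If $\tau'$ is an element of a finite group $G'$, with $o(\tau)=o(\tau')$ and $\Phi_G(\tau)\subseteq\Phi_{G'}(\tau')$, then $W_G(\tau)\subseteq W_{G'}(\tau')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, if $\tau^a$ is conjugate to $\tau$, then $\sigma^a$ is conjugate to $\sigma$. The second claim is immediate from the definition.
\end{proof}

\begin{lemma}\label{ramified}
Let $K/k$ be a tame $G$-Galois extension and, for each prime $\p$ of $k$, let $\tau_\p$ generate an inertia group above $\p$. Then $[\p]\in W_G(\tau_\p)$ and $\st(K/k)^2=\prod_\p[\p]^{2w(\tau_\p)}$. If $w$ takes integer values on $G$, as it does when $\#G$ is odd, then
\begin{equation}\label{steinitz}
\st(K/k)=\prod_\p[\p]^{w(\tau_\p)}.
\end{equation}
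\end{lemma}

\begin{proof}
By tameness, a suitable Frobenius element $\phi\in\Gamma$ above $\p$ conjugates $\tau_\p$ to $\tau_\p^{N\p}$, and the discriminant is $d(K/k)=\prod_\p\p^{2w(\tau_\p)}$ \cite[Chapters III and IV]{Serre}. Since $\chi(\phi)\equiv N\p\pmod{o(\tau_\p)}$, we have $[\p]=\art(\phi)\in W_G(\tau_\p)$.

The rest is Artin's classical argument. Write $\oo_K=\oo_kb_1\oplus\dots\oplus\oo_kb_{n-1}\oplus\mathfrak ab_n$ and $D=\det(\sigma b_i)_{\sigma,i}$. Then $D^2\in k^\times$ and $d(K/k)=D^2\mathfrak a^2$, which gives the formula for $\st(K/k)^2$. An element $\tau\in G$ permutes the rows of the matrix in $\#G/o(\tau)$ cycles of length $o(\tau)$, so $\tau D=(-1)^{2w(\tau)}D$. If $w$ takes integer values, then $D\in k^\times$ and (\ref{steinitz}) follows.
\end{proof}

\begin{theorem}\label{upper}
For every $k$ and every finite group $G$, we have $\rt(k,G)\subseteq\W(k,G)$.
\end{theorem}

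\begin{proof}
If $w$ takes integer values, this is contained in Lemma \ref{ramified}. Only this case is used later.

Otherwise, note that $w(\tau)\notin\Z$ exactly when $\langle\tau\rangle$ contains a nontrivial Sylow $2$-subgroup of $G$. Let $\sigma$ generate such a subgroup, so that $u=2w(\sigma)$ is odd. For $K/k$ as in the lemma, write $\st(K/k)=yz$, where
\[y=\prod_{w(\tau_\p)\in\Z}[\p]^{w(\tau_\p)},\qquad z^2=\prod_{w(\tau_\p)\notin\Z}[\p]^{2w(\tau_\p)}.\]
Both $y$ and $z^2$ lie in $\W(k,G)$. Each $\tau_\p$ in the second product has a power conjugate to $\sigma$, so $z^2\in W_G(\sigma)$ by Lemma \ref{monotone}. Hence $z^u\in W_G(\sigma)^{u/2}\subseteq\W(k,G)$. As $u$ is odd, $z\in\W(k,G)$.
\end{proof}

\section{Construction of extensions by twisting}\label{construction}

From now on $G$ has \emph{odd} order. Fix a finite set $S$ of primes of $k$ containing those which divide $\#G$.

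\begin{definition}
A homomorphism $f:\Gamma\to G$ is \emph{admissible} if it is unramified at $S$ and its image is generated by the groups $f(I_v)$. In this case we put
\[\st(f)=\prod_\p[\p]^{\frac{\#G}2(1-1/e_\p)},\qquad\text{where }e_\p=\#f(I_v)\text{ for }v\mid\p.\]
For a subgroup $H$ of $G$, let $R(H)$ be the set of classes $\st(f)$, where $f:\Gamma\to G$ is admissible with image $H$.
\end{definition}

The trivial homomorphism gives $R(1)=\{1\}$. The fields cut out by admissible surjections $f:\Gamma\to G$ are the $G$-Galois extensions which are unramified at $S$ and have no nontrivial unramified subextension. They are tame, and by (\ref{steinitz}) their Steinitz class is $\st(f)$. In view of Theorem \ref{upper}, $G$ is very good if and only if
\begin{equation}\label{goal}
\W(k,G)\subseteq R(G)\qquad\text{for all $k$ and $S$.}
\end{equation}

\begin{lemma}\label{norms}
Let $f$ be admissible with image $H$, let $\tau\in G$, and define the number field $L$ by
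\[\Gamma_L=\{\gamma\in\Gamma:\ f(\gamma)\tau f(\gamma)^{-1}=\tau^{\chi(\gamma)}\}.\]
Then $W_H(\tau)\subseteq N_{L/k}\cl(L)$.
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be the intersection of the kernels of $\art$ and of $\chi\bmod o(\tau)$. It contains $I_v$ for every $v$ not above $S$, so $f(\Gamma_0)=H$ by admissibility. Suppose that $\tau^{\chi(\gamma)}=\eta\tau\eta^{-1}$ with $\eta\in H$, and choose $\gamma_0\in\Gamma_0$ with $f(\gamma\gamma_0)=\eta$. Then $\gamma\gamma_0\in\Gamma_L$, so $\art(\gamma)=\art(\gamma\gamma_0)$ lies in $N_{L/k}\cl(L)$ by (\ref{cft}).
\end{proof}

We need two more standard facts. The first is that every ray class of a number field contains infinitely many primes of absolute degree $1$ \cite[Chapter VII, \S13]{Neukirch}. The second is the double coset formula \cite[Chapter I, \S5]{NSW}: if $A$ is a finite $\Gamma$-module, $I$ is a closed subgroup of $\Gamma$ and $\xi\in H^1(\Gamma_L,A)$, then
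\begin{equation}\label{mackey}
\res_I\cores_{\Gamma_L}^{\Gamma}\xi=\prod_{g\in I\backslash\Gamma/\Gamma_L}\cores_{I\cap g\Gamma_Lg^{-1}}^{I}\ g_*\bigl(\res_{g^{-1}Ig\cap\Gamma_L}\xi\bigr).
\end{equation}

\begin{proposition}\label{twist}
Let $f$ be admissible with image $H$, let $\tau\in G$ be an element whose $H$-conjugates commute with each other, and let $x\in W_H(\tau)$. Then there is an admissible $f'$ with image $\langle H,\tau\rangle$ such that
\[\st(f')=\st(f)\,x^{w(\tau)}.\]
\end{proposition}

\begin{proof}
Put $m=o(\tau)$. Let $A$ be the abelian group generated by the $H$-conjugates of $\tau$, on which $\Gamma$ acts by conjugation through $f$. Let $L$ be the field of Lemma \ref{norms}, and fix an isomorphism $j:\mu_m\to\langle\tau\rangle\subseteq A$. By the definition of $L$, the map $j$ is $\Gamma_L$-equivariant. Let $T$ consist of $S$ and the primes at which $f$ ramifies. Then $L/k$ is unramified outside $T$.

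\smallskip
\emph{Definition of $f'$.} Choose a modulus $\mathfrak m$ of $L$ such that every element congruent to $1$ modulo $\mathfrak m$ is an $m$-th power in each completion of $L$ above $T$. By Lemma \ref{norms}, some ray class modulo $\mathfrak m$ has norm $x$ in $\cl(k)$. In this ray class choose $r=2\,\#\cl(k)+1$ primes $\P_1,\dots,\P_r$ of degree $1$, lying over distinct primes $\p_1,\dots,\p_r\notin T$ of $k$. Then $[\p_i]=x$ for all $i$. There is an $\alpha\in L^\times$, congruent to $1$ modulo $\mathfrak m$, with
\begin{equation}\label{alpha}
(\alpha)=(\P_1\P_2\P_3^{-2})(\P_4\P_5^{-1})\cdots(\P_{r-1}\P_r^{-1}),
\end{equation}
because the exponents add up to zero. Each exponent is prime to $m$, since $m$ is odd.

Let $\beta^m=\alpha$, and let $\kappa:\Gamma_L\to A$ be the Kummer cocycle $\kappa(\gamma)=j(\gamma\beta/\beta)$. Choose a cocycle $c:\Gamma\to A$ representing $\cores_{\Gamma_L}^\Gamma[\kappa]$, and put
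\[f'(\gamma)=c(\gamma)f(\gamma).\]
The cocycle relation says exactly that $f':\Gamma\to AH$ is a homomorphism.

\smallskip
\emph{Ramification of $f'$.} The class $[\kappa]$ is trivial on the inertia groups in $\Gamma_L$ of every prime of $L$ other than the $\P_i$. Indeed, if the prime lies above $T$, then $\alpha$ is a local $m$-th power; otherwise $\alpha$ and $m$ are local units. We apply (\ref{mackey}) to $I=I_v$, noting that $g^{-1}I_vg=I_{g^{-1}v}$.
\begin{enumerate}
\item[(a)] Suppose that $v$ lies above none of the $\p_i$. Then every term of (\ref{mackey}) is trivial, so $c|_{I_v}$ is a coboundary. This means that $f'|_{I_v}$ is conjugate to $f|_{I_v}$ by an element of $A$.
\item[(b)] Suppose that $v$ lies above $\P_i$. As $L_{\P_i}=k_{\p_i}$, the decomposition group of $v$ lies in $\Gamma_L$, so $g^{-1}v$ lies above $\P_i$ only for $g\in\Gamma_L$. Hence only the term $g=1$ of (\ref{mackey}) remains. Since $f(I_v)=1$, the group $I_v$ acts trivially on $A$, and so $f'=c=\kappa$ on $I_v$. The valuation of $\alpha$ at $\P_i$ is prime to $m$, whence $f'(I_v)=\langle\tau\rangle$.
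\end{enumerate}
So the ramification index changes from $1$ to $m$ at $\p_1,\dots,\p_r$ and is unchanged elsewhere. In particular $f'$ is unramified at $S$.

\smallskip
\emph{Image of $f'$.} Let $J$ be the normal subgroup of $f'(\Gamma)$ generated by all the $f'(I_v)$. It contains $\tau$ by (b). Hence it contains every $f'(\gamma)\tau f'(\gamma)^{-1}=f(\gamma)\tau f(\gamma)^{-1}$, and so it contains $A$. It then contains every $f(I_v)\subseteq Af'(I_v)$, and so it contains $H$. Therefore $J=f'(\Gamma)=AH=\langle H,\tau\rangle$. Thus $f'$ is admissible, and
\[\st(f')=\st(f)\,x^{rw(\tau)}=\st(f)\,x^{w(\tau)}.\qedhere\]
\end{proof}

\begin{theorem}\label{lower}
Let $H$ be a subgroup of $G$, and let $A$ be an abelian subgroup of $G$ normalized by $H$. Then
\[R(AH)\supseteq R(H)\prod_{\tau\in A}W_{AH}(\tau)^{w(\tau)}.\]
In particular, abelian groups of odd order are very good.
\end{theorem}

\begin{proof}
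Start from an admissible homomorphism with image $H$, and apply Proposition \ref{twist} once for each $\tau\in A$. At each stage the image $H'$ lies between $H$ and $AH$. So the $H'$-conjugates of $\tau$ are its $AH$-conjugates: they lie in $A$, and $W_{H'}(\tau)=W_{AH}(\tau)$. The final image is $AH$. For $H=1$ and $A=G$ we obtain (\ref{goal}).
\end{proof}

Note that there is no hypothesis on $A\cap H$.

\section{The case of $A'$-groups}\label{Aprime}

The $A'$-groups of \cite{Cobbe1} form the smallest class of finite groups which contains the abelian groups, is closed under direct products, and contains $A\rtimes H$ whenever it contains $H$ and $A$ is abelian of order prime to $\#H$. To treat them we use the following reduction, which is also made in \cite[Section 2]{CC}.

\begin{lemma}\label{primepower}
For $G$ of odd order, $\W(k,G)$ is generated by the factors of the elements of prime power order.
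\end{lemma}

\begin{proof}
Let $\tau$ have order $m=q_1\cdots q_t$, where the $q_i>1$ are powers of distinct primes. Let $d$ be the greatest common divisor of the numbers $(q_i-1)m/q_i$. The $i$-th number is prime to $q_i$, so $d$ is prime to $m$. Hence $d$ divides every $q_i-1$, and so it divides $m-1$. Multiplying by $\#G/(2m)$, we find that $w(\tau)$ is an integral combination of the $w(\tau^{m/q_i})$. Finally $W_G(\tau)\subseteq W_G(\tau^{m/q_i})$ by Lemma \ref{monotone}.
\end{proof}

\begin{theorem}
All $A'$-groups of odd order are very good.
\end{theorem}

\begin{proof}
We check that the two constructions preserve very good groups. By Lemma \ref{monotone}, if a surjection $G\to Q$ is injective on $\langle\tau\rangle$, then the factor of $\tau$ lies in $\W(k,Q)^{\#G/\#Q}$.

Let $G=A\rtimes H$, with $H$ very good and $A$ abelian of order prime to $\#H$. An element of prime power order either lies in $A$ or keeps its order in $G/A\cong H$. So Lemma \ref{primepower} gives
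\[\W(k,G)\subseteq\W(k,H)^{\#A}\prod_{\tau\in A}W_G(\tau)^{w(\tau)}.\]
Since $H$ is very good, $\W(k,H)^{\#A}=R(H)$, and Theorem \ref{lower} yields (\ref{goal}).

Let $G=G_1\times G_2$, with $G_1$ and $G_2$ very good. An element of prime power order keeps its order under one of the two projections. So every class of $\W(k,G)$ has the form $x_1x_2$, with $x_i\in\W(k,G_i)^{[G:G_i]}$. Choose admissible homomorphisms $f_i$ with image $G_i$ and $\st(f_i)=x_i$, taking $f_2$ unramified wherever $f_1$ ramifies. Then $f_1f_2$ is admissible with image $G$, and $\st(f_1f_2)=x_1x_2$.
\end{proof}

\section{The case of groups of order dividing $\ell^4$}\label{lgroups}

Theorem \ref{lower} supplies the factors of the elements of an abelian normal subgroup. To obtain the factor of one further element, we pass through its normalizer.

\begin{lemma}\label{threesteps}
Let $G=A\langle\tau\rangle$ be of odd order, with $A$ abelian and normal. Then
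\[R(G)\supseteq W_G(\tau)^{w(\tau)}\prod_{\rho\in A}W_G(\rho)^{w(\rho)}.\]
\end{lemma}

\begin{proof}
Put $N=N_G(\tau)$ and $B=A\cap N$. Then $N=\langle\tau\rangle B$, $G=AN$ and $W_N(\tau)=W_G(\tau)$. Apply Theorem \ref{lower} along the chain $1\subseteq B\subseteq N\subseteq G$, with the abelian subgroups $B$, $\langle\tau\rangle$ and $A$ in turn. We get
\[R(B)\ni1,\qquad R(N)\supseteq W_G(\tau)^{w(\tau)},\qquad R(G)\supseteq R(N)\prod_{\rho\in A}W_G(\rho)^{w(\rho)}.\qedhere\]
\end{proof}

Such a group is therefore very good as soon as the factor of each element is contained in the factor of some element of $A\cup\{\tau\}$. In an $\ell$-group this is easy to test. The group $\Phi_G(\rho)$ is an $\ell$-subgroup of the cyclic group $(\Z/o(\rho)\Z)^\times$. So, by Lemma \ref{monotone}, among elements of a given order the factor depends only on $\#\Phi_G(\rho)$, and it can only grow with this number.

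\begin{proposition}\label{modular}
A nonabelian group $G$ of order $\ell^n$ and exponent $\ell^{n-1}$ is very good.
\end{proposition}

\begin{proof}
By \cite[Chapter 5, \S4]{Gorenstein}, $G$ is generated by an element $\tau$ of order $\ell^{n-1}$ and an element $\sigma$ of order $\ell$ with $\sigma\tau\sigma^{-1}=\tau^{1+\ell^{n-2}}$. The subgroup $A=\langle\sigma,\tau^\ell\rangle$ is abelian and normal of index $\ell$. Since $\ell$ is odd, $(\tau^a\sigma^b)^\ell=\tau^{a\ell}$, so every $\rho\notin A$ has order $\ell^{n-1}$. Then $\langle\rho\rangle$ has index $\ell$ in the nonabelian group $G$, so it is normal and equal to its centralizer. Thus $\#\Phi_G(\rho)=\ell$. All elements outside $A$ therefore have the same factor as $\tau$, and Lemma \ref{threesteps} gives (\ref{goal}).
\end{proof}

\begin{proposition}\label{smallexp}
A nonabelian $\ell$-group $G$ of exponent at most $\ell^2$, having an abelian subgroup $A$ of index $\ell$, is very good.
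\end{proposition}

\begin{proof}
Among the elements of $G\setminus A$ of largest order, choose $\tau$ with $\#\Phi_G(\tau)$ maximal. Then $A$ is normal and $G=A\langle\tau\rangle$. Let $\rho\notin A$. If $o(\rho)=\ell^2$, then the factor of $\rho$ is contained in that of $\tau$. If $o(\rho)=\ell$, then $\rho$ has the same factor as an element of order $\ell$ of $A$, because $(\Z/\ell\Z)^\times$ has no nontrivial $\ell$-subgroup. Again Lemma \ref{threesteps} gives (\ref{goal}).
\end{proof}

\begin{theorem}\label{main}
If $\ell$ is an odd prime and $\#G$ divides $\ell^4$, then $G$ is very good. In particular $\rt(k,G)=\W(k,G)$ for every number field $k$.
\end{theorem}

\begin{proof}
By Theorem \ref{lower} and Proposition \ref{modular}, we may assume that $G$ is nonabelian of exponent at most $\ell^2$. Let $V$ be a normal subgroup of order $\ell^2$. It is abelian, and $\#\mathrm{Aut}(V)$ is not divisible by $\ell^2$, so its centralizer $C$ contains $V$ and has index at most $\ell$ in $G$. Choose a subgroup $A$ of index $\ell$ in $G$ with $V\subseteq A\subseteq C$. Then $V$ is central in $A$ and of index at most $\ell$, so $A$ is abelian. Proposition \ref{smallexp} applies.
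\end{proof}

\begin{remark}
A tower with three steps also occurs in the hardest case of \cite[Section 5]{CC}. There the last step may multiply a generator of inertia by an unknown element of the abelian kernel. This can change the order of its image in $G$, so the projection onto $G$ has to be adjusted afterwards. Here the problem does not arise: since $\alpha$ is a local $m$-th power at the primes already ramified, Proposition \ref{twist} preserves their inertia groups up to conjugacy.
\end{remark}

\end{document}
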